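# A short proof of the Lippner–Szűcs theorem on the ring of Morin maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lippner and Szűcs constructed a product on the rational cobordism classes of oriented Morin maps. They proved that the singular strata define ring homomorphisms, and they computed the ring. We give a short proof of these results, including the facts about Morin cobordism that they import. It uses no multiple-point manifolds, no classifying spaces of singular maps and no spectral sequences. The key observation is that the kernel line of a Morin map is always detected by a 1-form defined up to sign, and the graph of this form is a cycle of degree two.

## 1. The theorem

Manifolds and cobordisms are oriented. The *corank* of a linear map is the dimension of its kernel. A *Morin map* is a generic smooth map $f:M^n\to\mathbb R^{n+k}$ whose differential has corank at most 1 everywhere. Here $M$ is closed and $k\ge1$. The closed singular strata of $f$ are the submanifolds
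$$S_0=M,\qquad S_{j+1}=\text{the singular set of } f|_{S_j}.$$

We use three cobordism groups, **all tensored with $\mathbb Q$**:

- $\Omega_n$, for closed $n$-manifolds;
- $\operatorname{Imm}(n,c)$, for immersions $M^n\to\mathbb R^{n+c}$;
- $\operatorname{Mor}(n,k)$, for Morin maps $M^n\to\mathbb R^{n+k}$, the cobordisms being Morin maps to $\mathbb R^{n+k}\times[0,1]$.

Having corank at most 1 is an open condition, and generic maps are dense, also relative to collars. So genericity may be dropped from the definition of $\operatorname{Mor}(n,k)$. There are linear maps
$$\operatorname{Imm}(n,k+1)\xrightarrow{\ \pi\ }\operatorname{Mor}(n,k)\xrightarrow{\ \sigma\ }\Omega_n ,$$
where $\pi$ deletes the last coordinate and $\sigma$ takes the source manifold. A Morin map obtained by projecting an immersion in this way is called *prim*.

For $k$ odd and $r$ even, $S_r$ has a natural orientation (see §5), and we put $\Sigma^{1_r}[f]=[S_r]\in\Omega_*$. Let $\operatorname{Mor}=\bigoplus_{n\ge0,\,k\ge1}\operatorname{Mor}(n,k)$, and let $\operatorname{Mor}^{\rm odd}$ be the part with $k$ odd. Let $\Omega_*^{\le m}\subset\Omega_*$ consist of the classes on which every normal Pontryagin number involving some $p_i$ with $i>m$ vanishes.

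**Theorem.**

**(a)** *The map $\pi$ is onto. The map $\sigma$ is injective, with image $\Omega_n^{\le m}$, where $m=\lfloor (k+1)/2\rfloor$.*

**(b)** *The rule $\pi[g_1]*\pi[g_2]=\pi[g_1\times g_2]$ is well defined. It makes $\operatorname{Mor}$ a commutative ring without unit, bigraded by $(n,k+1)$.*

**(c)** *For every even $r\ge0$, the map $\Sigma^{1_r}:\operatorname{Mor}^{\rm odd}\to\Omega_*$ is a ring homomorphism. In each bidegree these maps determine the class; in fact $\Sigma^{1_0}=\sigma$ already does.*

**(d)** *A class of even codimension is a rational multiple of the class of an immersion. So is its product with any homogeneous class.*

**(e)** *The ring $\operatorname{Mor}$ is isomorphic to the span of all monomials other than $1$ and $u$ in $\mathbb Q[u,y_1,y_2,\dots]$, where $u$ has bidegree $(0,1)$ and $y_i$ has bidegree $(4i,2)$. Put $y_0=u^2$ and $b_i=\sigma(y_i)$. Then $y_0,y_1,\dots$ generate $\operatorname{Mor}^{\rm odd}$, we have $b_0=1$ and $\Omega_*=\mathbb Q[b_1,b_2,\dots]$, and*
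$$\Sigma^{1_{2s}}(y_i)=\sum_{i_0+\dots+i_{2s}=i-s}b_{i_0}\cdots b_{i_{2s}}.\tag{1}$$

Parts (b)–(d) are the theorem of Lippner and Szűcs [LS, §§3–4]. Part (a) supplies the results they quote from [Sz08], and (e) makes their computation of the ring explicit. Two side statements in their arXiv version need correcting; see §7. The independent second part of [LS], on Thom polynomials of general maps, is not our subject.

### Previous proofs

The proof in [LS] rests on three substantial inputs.

1. **Szűcs's rational computation of Morin cobordism** [Sz08], which contains the surjectivity of $\pi$. That work uses the classifying spaces of Rimányi and Szűcs [RS], a stratified compression theorem, the symmetry groups of the Morin singularities, and Kazarian's spectral sequence.
2. **Szűcs's comparison theorem** [Sz00]: the stratum $S_r$ of a prim map is cobordant to the $(r+1)$-tuple-point manifold of its lift.
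3. **The Braun–Lippner formula** [BL] for the characteristic numbers of multiple-point manifolds.

There are alternatives for parts of this route. Lippner [Li] proved the second input by an explicit cobordism. The strata of a prim map are known to be iterated zero sets of sections of one bundle; see [Sz00], [ST] and [CST]. We use this idea and reprove it in Lemma 3.

The passage from maps to bundle maps by an h-principle is also established practice; see Wells [We], Koschorke [Ko], Ando [An] and Sadykov [Sa]. It leaves a bordism group of formal data to be computed. For maps with a bound on the corank, Koschorke computed the ranks of such groups by exact sequences involving the singular sets.

### What is new

The main new step is the direct proof that $\pi$ is onto (§3). It writes down one cycle and never looks at the strata beyond $S_1$. A reflection then shows that $\sigma$ is injective, so the ring structure is inherited from $\Omega_*$. This replaces the first input. The other two inputs are not needed, because a product of zero sets is a zero set.

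## 2. Standard tools

Apart from transversality and characteristic classes, we use three classical facts.

**(A) Pontryagin–Thom and Serre** (see [St]). Let $\xi$ be an oriented stable vector bundle over a space $X$ of CW homotopy type. Let $B_n(X,\xi)$ be the bordism group of triples consisting of a closed $n$-manifold $N$, a map $\phi:N\to X$, and a stable isomorphism $TN\cong\phi^*\xi$. Taking $\phi_*[N]$ gives an isomorphism
$$B_n(X,\xi)\otimes\mathbb Q\cong H_n(X;\mathbb Q).$$
This is the rational Hurewicz theorem for the Thom spectrum of $-\xi$.

In particular, normal characteristic numbers give Thom's isomorphism $\Omega_n\cong H_n(BSO;\mathbb Q)$. Together with Hirsch's theorem, they also give
$$\operatorname{Imm}(n,c)\cong H_n(BSO(c);\mathbb Q)\qquad(c\ge1);\tag{2}$$
see [We] and [Bu].

**(B) The Smale–Hirsch–Feit theorem** ([Hi], [Fe]). Let $W$ be compact, $q>\dim W$ and $\epsilon\in\{0,1\}$. Let $A:TW\to\mathbb R^q$ be fibrewise linear of corank at most $\epsilon$, and equal near $\partial W$ to the differential of a map $f$. Then $A$ is homotopic, through maps of corank at most $\epsilon$, to $dg$ for some $g:W\to\mathbb R^q$ that equals $f$ near $\partial W$.

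Both cases, in this relative form, are instances of the h-principle for open ample relations [EM, §18.4]. To check ampleness, fix a linear map on a hyperplane of $T_xW$. Its admissible values on a transverse vector form the empty set, all of $\mathbb R^q$, or the complement of a subspace of dimension at most $\dim W-1\le q-2$.

**(C) Morin's local form** [Mo]. Near a singular point of a Morin map, there are source and target coordinates in which
$$f(w,t)=(w,P(w,t)),\qquad w\in\mathbb R^{n-1},\quad t\in\mathbb R,\quad P(w,t)\in\mathbb R^{k+1},$$
and each $S_j$ is the regular zero set of $(\partial_tP,\dots,\partial_t^jP)$.

We need (B) in its stable form.

**Lemma 1.** *Statement (B) also holds for maps $A:TW\oplus\mathbb R^a\to\mathbb R^q\oplus\mathbb R^a$, with $df\oplus\mathrm{id}$ and $dg\oplus\mathrm{id}$ in place of $df$ and $dg$.*

*Proof.* Let $a\ge1$, and let $\mathbf e$ be the last basis vector of $\mathbb R^a$. The ray $(-\infty,0]\,\mathbf e$ has codimension $q+a-1>\dim W$ in the target. After a small perturbation away from $\partial W$, the vector $A_x(\mathbf e)$ therefore never lies on this ray.

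Rotate and rescale the target to carry $A_x(\mathbf e)$ to $\mathbf e$, using the shortest rotation, which depends continuously on $x$. This deforms $A$ to the block form $\left(\begin{smallmatrix}A'&0\\ *&1\end{smallmatrix}\right)$. Now shrink $*$ to zero. These two deformations preserve the corank and are stationary near $\partial W$. Induct on $a$. ∎

## 3. Every Morin map is rationally prim

**Proposition 2.** *The map $\pi$ is onto.*

*Proof.* Let $f:M^n\to\mathbb R^q$ be a Morin map, where $q=n+k$. Consider the open set
$$X=\{(x,\lambda)\in T^*M:\ (df_x,\lambda):T_xM\to\mathbb R^q\oplus\mathbb R\text{ is injective}\},$$
with its projection $\rho:X\to M$. An immersion $(f,h)$ would give a section $dh$ of $\rho$. We show that a two-valued section always exists, and that it suffices.

*Step 1: a cycle of degree two.* Choose a Riemannian metric on $M$. Extend the line bundle $\ker df$ from $S_1$ to a line subbundle $L\subset TU$ over a neighbourhood $U$ of $S_1$. Choose a function $\chi$ with compact support in $U$ and equal to 1 on $S_1$. The unit vectors $\pm v$ of $L$ define a 1-form up to sign,
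$$\pm\chi\,\langle v,\cdot\,\rangle,$$
which we extend by zero to $M$. Both values lie in $X$: on $S_1$ they are nonzero on $\ker df$, and off $S_1$ there is no condition.

Triangulate $M$ so that each simplex lies in $U$ or misses the support of $\chi$. In the first case, the two unit sections of $L$ over the simplex give two lifts of it to $X$. In the second case, take the zero lift twice. These rules agree when both apply, and the unordered pair of lifts is compatible with passing to faces.

Replace each simplex of the fundamental cycle by the formal sum of its two lifts. The result is a cycle $z$ in $X$ with
$$\rho_*[z]=2[M].$$

*Step 2: a cobordism of bundle maps.* By Step 1 and (A), a positive multiple $l$ of the class of $(M,\mathrm{id},\mathrm{id})$ lies in the image of
$$B_n(X,\rho^*TM)\to B_n(M,TM).$$
Thus there are a cobordism $W$ from $lM$ to a manifold $N$, a map $\phi:W\to M$, and an isomorphism
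$$\Phi:TW\oplus\mathbb R^a\to\phi^*TM\oplus\mathbb R\oplus\mathbb R^a.$$
These data are products on collars, with the summand $\mathbb R$ as the collar direction. They restrict to the identity on each copy of $M$, and $\phi|_N$ lifts to a map $(\phi|_N,\lambda):N\to X$.

The bundle map
$$A=(df\oplus\mathrm{id})\circ\Phi:\ TW\oplus\mathbb R^a\to\mathbb R^{q}\oplus\mathbb R\oplus\mathbb R^a$$
has corank at most 1. Near $lM$ it is the stabilized differential of $f\times\mathrm{id}$. Near $N$ it is the sum of the identity in the collar direction and a map
$$A_N:TN\oplus\mathbb R^a\to\mathbb R^q\oplus\mathbb R^a.$$
By the definition of $X$, adjoining $\lambda$ as one more component makes $A_N$ injective.

*Step 3: a cobordism of maps.* By Lemma 1 with $\epsilon=0$, this injective map is homotopic through injective maps to $dg\oplus\mathrm{id}$, for an immersion $g=(f',h):N\to\mathbb R^q\times\mathbb R$. Deleting the extra component gives a homotopy from $A_N$ to $df'\oplus\mathrm{id}$ through maps of corank at most 1. Insert this homotopy along the collar of $N$. Then $A$ is the stabilized differential of $f'\times\mathrm{id}$ near $N$.

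Since $q+1>\dim W$, Lemma 1 with $\epsilon=1$ gives a map $W\to\mathbb R^q\times\mathbb R$ of corank at most 1. It equals $f\times\mathrm{id}$ on a collar $lM\times[0,\delta)$ and $f'\times\mathrm{id}$ on a collar $N\times(1-\delta,1]$.

Attach the cylinders $lM\times[-R,0]$ and $N\times[1,R]$, mapped by the same formulas. For large $R$, this is a cobordism of corank at most 1 in $\mathbb R^q\times[-R,R]$. Hence $l[f]=\pi[g]$. ∎

## 4. The ring: proof of (a), (b) and (d)

Recall that $H^*(BSO(c);\mathbb Q)$ equals $\mathbb Q[p_1,\dots,p_{\lfloor c/2\rfloor}]$ for odd $c$. For even $c$, it is the free module over this ring on $1$ and the Euler class $e$. In both cases the higher $p_i$ vanish. Dualizing and using (2), we obtain
$$\text{the image of }\operatorname{Imm}(n,c)\to\Omega_n\text{ is }\Omega_n^{\le\lfloor c/2\rfloor}.\tag{3}$$

**Proof of (a).** Proposition 2 and (3) give the image of $\sigma$. For injectivity, suppose that $\sigma(\pi\alpha)=0$ with $\alpha\in\operatorname{Imm}(n,k+1)$. Let $\bar\alpha$ be obtained by reflecting the last coordinate of the target, keeping the orientation of the source. Then $\pi\bar\alpha=\pi\alpha$.

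The reflection reverses the orientation of the normal bundle, so it fixes each $p_i$ and negates $e$. The characteristic numbers of $\alpha+\bar\alpha$ of the form $e\,p_{i_1}\cdots p_{i_j}$ therefore cancel. Its Pontryagin numbers vanish because $\sigma(\pi\alpha)=0$. By (2), $\alpha+\bar\alpha=0$, and so $2\pi\alpha=0$. ∎

**Proof of (b).** By (a), sending $x\in\operatorname{Mor}(n,k)$ to $\sigma(x)u^{k+1}$ gives a linear isomorphism
$$\operatorname{Mor}\ \cong\ \bigoplus_{c\ge2}\Omega_*^{\le\lfloor c/2\rfloor}\,u^c\ \subset\ \Omega_*[u].\tag{4}$$
If $g_i$ is an immersion of $M_i$ in codimension $c_i$, then (4) sends $\pi[g_1\times g_2]$ to $[M_1]u^{c_1}\cdot[M_2]u^{c_2}$. Since $\pi$ is onto, the image of (4) is closed under multiplication, and $*$ is the multiplication of $\Omega_*[u]$. ∎

In [LS] the product is represented by a generic hyperplane projection of a perturbation of $g_1\times g_2$. Any such map has source $M_1\times M_2$, so by (a) this is the same product.

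**Proof of (d).** For even $k$, the groups $\operatorname{Imm}(n,k)$ and $\operatorname{Mor}(n,k)$ have the same image in $\Omega_n$, by (3) and (a). As $\sigma$ is injective, the forgetful map $\operatorname{Imm}(n,k)\to\operatorname{Mor}(n,k)$ is onto. If $f$ and $g$ are immersions, then $[f]*\pi[g]$ is the class of the immersion $f\times g$, since the two have the same image under (4). ∎

## 5. The strata: proof of (c)

In this section $k$ is odd.

**Lemma 3.** *Let $f$ be a Morin map, and let $g=(f,h)$ be an immersion on an open subset of the source, with oriented normal bundle $\nu$. On this subset, each $S_{j+1}$ is the zero set of a transverse section $s_j$ of $\nu|_{S_j}$ determined by $g$. For even $r$, the resulting orientation of $S_r$ does not depend on $h$.*

*Proof.* Let $s_0$ be the image in $\nu$ of minus the last basis vector of $\mathbb R^{n+k+1}$. It vanishes exactly on $S_1$. Along $S_1$, let $v\in\ker df$ be the vector with $dh(v)=1$.

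Suppose that $s_{j-1}$ has been constructed. Its derivative identifies $TS_{j-1}/TS_j$ with $\nu|_{S_j}$. Along $S_j$ the vector $v$ is tangent to $S_{j-1}$, and we let $s_j$ be its image in this quotient.

In the coordinates (C) we have $g=(w,P,h)$, with $\partial_th\ne0$ near the singular point, and $v=\partial_t/\partial_th$. The $k+1$ middle coordinate vectors of the target form a frame of $\nu$. Since $(0,\partial_tP,\partial_th)$ is tangent to $g$, we have $s_0=\partial_tP/\partial_th$ in this frame. Differentiating along $v$ on the successive zero sets gives
$$s_j=(\partial_th)^{-j-1}\,\partial_t^{j+1}P\quad\text{on }S_j .$$
By (C), this section is transverse and has zero set $S_{j+1}$. This completes the induction.

Since $k+1$ is even, the scalar factors do not affect orientations. The sign comparing our frame with the orientation of $\nu$ enters once at each of the $r$ steps. So for even $r$, the stratum $S_r$ is cooriented by its equations $(\partial_tP,\dots,\partial_t^rP)$, whatever $h$ is. ∎

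Every Morin map has such lifts locally: take $h=t$. So for even $r$, Lemma 3 orients $S_r$ for all Morin maps and, compatibly, for their cobordisms. Hence $\Sigma^{1_r}$ is a well-defined linear map.

**Proof of (c).** Let $g=(f,h)$ be an immersion of a closed manifold $M$, perturbed so that $f$ is Morin. The perturbation does not change the isomorphism class of its normal bundle $\nu$.

By Lemma 3, $S_r$ is Poincaré dual to $e(\nu)^r$, and its normal bundle in $M$ is the restriction of $\nu^{\oplus r}$. For every polynomial $Q$ in the Pontryagin classes, the corresponding normal characteristic number is therefore
$$Q[S_r]=\big\langle Q(\nu^{\oplus(r+1)})\,e(\nu)^r,\ [M]\big\rangle .\tag{5}$$
The same holds for the zero set $Z_r(g)$ of any transverse section of $\nu^{\oplus r}$. Thus
$$\Sigma^{1_r}\pi[g]=[Z_r(g)]\quad\text{in }\Omega_*.$$

The normal bundle of $g_1\times g_2$ is $\nu_1\times\nu_2$. The product of two transverse sections is transverse, so we may take
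$$Z_r(g_1\times g_2)=Z_r(g_1)\times Z_r(g_2).$$
The orientations agree because $\nu_1$ and $\nu_2$ have even rank. Since $\pi$ is onto, $\Sigma^{1_r}$ is multiplicative. The last assertion of (c) follows from (a). ∎

This completes the proof of the Lippner–Szűcs theorem.

## 6. Generators: proof of (e)

By (2), there is a unique class $\gamma_i\in\operatorname{Imm}(4i,2)$ whose characteristic number $e^{2i}$ equals 1. Put $y_i=\pi\gamma_i$ and $b_i=\sigma(y_i)$. Then $b_0=1$, and (4) sends $y_i$ to $b_iu^2$.

For a Pontryagin polynomial $Q$, write $Q(z_1,\dots,z_m)$ for the result of substituting $\prod_j(1+z_j)$ for the total Pontryagin class. The normal bundle of a product of $m$ immersions of codimension 2 has total Pontryagin class $\prod_j(1+e_j^2)$. Hence
$$Q[b_{i_1}\cdots b_{i_m}]=\text{the coefficient of }z_1^{i_1}\cdots z_m^{i_m}\text{ in }Q(z_1,\dots,z_m).\tag{6}$$

The space $\Omega_*^{\le m}$ is the graded dual of $\mathbb Q[p_1,\dots,p_m]$, the ring of symmetric polynomials in $z_1,\dots,z_m$. By (6), the products $b_{i_1}\cdots b_{i_m}$ with $i_1\ge\dots\ge i_m\ge0$ form the basis dual to the monomial symmetric polynomials.

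It follows that $\Omega_*=\mathbb Q[b_1,b_2,\dots]$, and that $\Omega_*^{\le m}$ is spanned by the monomials with at most $m$ factors. Substituting this in (4) gives the descriptions of $\operatorname{Mor}$ and $\operatorname{Mor}^{\rm odd}$.

Finally, evaluate $Q$ on both sides of (1), using (5) on the left and (6) on the right. Both values are the coefficient of $z^{i-s}$ in $Q(z,\dots,z)$, with $2s+1$ arguments. This proves (1). ∎

## 7. Two corrections

These concern §4.2 of the arXiv version of [LS]. They do not affect (b)–(d).

**The image of a stratum.** For odd $k$, the image of $\Sigma^{1_r}$ is described there by the vanishing of the Pontryagin numbers that involve some $p_i$ with $i>(k-1)/2$. This fails already for $k=1$. A generic map $\mathbb CP^2\to\mathbb R^5$ is Morin, since corank 2 has codimension 6, and its stratum $S_0$ has $p_1\ne0$. Likewise (1) gives $\Sigma^{1_2}(y_2)=3b_1\ne0$.

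The correct statement follows from (e). For $k=2m-1$ and even $r$, the image of $\bigoplus_n\operatorname{Mor}(n,k)$ under $\Sigma^{1_r}$ is spanned by the products of $m$ homogeneous components of $(1+b_1+b_2+\cdots)^{r+1}$.

**Even codimension.** For even $k$, the map $\operatorname{Imm}(n,k)\to\operatorname{Mor}(n,k)$ is onto, as in (d), but the two groups need not be equal. For example, $\operatorname{Imm}(2,2)=\mathbb Q$ by (2), while $\operatorname{Mor}(2,2)=0$ by (a).
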